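\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\TV}{\mathrm{TV}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\underline{\textit{#1}}:}

\begin{document}

\title{A Short Proof of the Throughput-Key Bounds for Covert Communication Over a Compound Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Salehkalaibar, Yassaee and Tan bounded the throughput and key length of reliable communication over a two-state compound channel when the output must hide the state in total variation distance. We give short, self-contained proofs of their inner bound, their upper bound and their optimality result. The code comes from one deterministic greedy rule, which controls the maximum error probability and the output distribution together. The converse compares the adversary's test statistic directly with the receiver's information density, so codewords never have to be sorted by weight. Only the inequalities of Markov and Chebyshev and the central limit theorem are needed from probability. As a by-product, the inner bound is shown to be the exact throughput-key region for vanishing error probability.
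\end{abstract}

\section{Introduction}

A transmitter may have more to hide than the content of its message. In covert communication it hides the transmission itself, and can then send only of the order of $\sqrt n$ bits in $n$ channel uses \cite{Bash,Wang,Bloch}. Salehkalaibar, Yassaee and Tan \cite{SYT} asked instead that the \emph{state} of a compound channel be hidden. The channel is one of two, the legitimate parties know which, and the two output distributions must be within total variation distance $\delta$. The main results of \cite{SYT} are an inner bound on the throughput-key region, an upper bound on the throughput, and a condition under which the two meet. A later version with Ahmadipour \cite{SYTA} calls the problem state masking.

The known proofs build on the work of Tahmasbi and Bloch \cite{TB}. For the inner bound, \cite{SYT} draws a random codebook and applies Shannon's achievability bound and a soft-covering lemma. Two concentration inequalities and a union bound over all large sub-codebooks then prepare an expurgation, which yields a small maximum error probability. For the upper bound, it applies the Berry-Esseen theorem to each type, extracts a sub-codebook of low weight, splits it by composition and uses Fano's inequality. The coding scheme of \cite{TB} is also used in \cite{ZT,ZZL}, and the same pattern of converse appears in \cite{WB}.

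We replace each chain of arguments by one idea.
\begin{itemize}
\item \emph{A greedy code.} Feinstein's construction \cite{Feinstein} adds codewords one at a time, and at each step almost every input is acceptable. We use this freedom to take the acceptable input whose output is least correlated with the outputs of the earlier codewords. The maximum error probability is small by construction, and expanding one square shows that the output distribution is close to its target.
\item \emph{A direct comparison.} The adversary's statistic is the sum of three terms: pure noise, a multiple of the receiver's information density, and a random walk with positive drift. The walk is unlikely to be very negative, whatever its length. Hence an output that can be decoded also reveals the state, regardless of the weight of the codeword.
\end{itemize}

Several ingredients are borrowed. The sparse input distribution and the linear test statistic are those of \cite{SYT}, which follows \cite{Wang,Bloch,TB}. Truncating a likelihood ratio and bounding a second moment is the usual route to soft covering \cite{Hayashi,Cuff}. Greedy approximation of a mixture in a Hilbert space goes back to Jones \cite{Jones}, and Takahashi and Watanabe \cite{TW} have built resolvability codes without random coding, using multiplicative weights. Lemma~\ref{lem:iid} is a standard computation (compare \cite{Bloch}, \cite[Lemma~1]{SYT} and \cite[Ch.~7]{vdV}), and Lemma~\ref{lem:vh} is the Verd\'u-Han bound \cite{VH} in the form of \cite{HN}. We prove all of these where they are needed.

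\subsection{Contributions}
\begin{itemize}
\item We prove Theorems~1--3 of \cite{SYT}, with the same numbering and hypotheses. The steps that we believe to be new are Lemma~\ref{lem:greedy} (the greedy code) and Lemma~\ref{lem:compare} (the comparison).
\item With the same lemmas, we show that the inner bound is tight for every finite input alphabet (Theorem~\ref{thm:tight}). To our knowledge this was not known. The proofs of Theorems~1--3 do not depend on it.
\end{itemize}
As in those three theorems, the alphabets are finite. We do not treat the Gaussian example of \cite{SYT}.

\subsection{Notation}
We write $D(\cdot\|\cdot)$, $\chi_2(\cdot\|\cdot)$ and $d_\TV$ for the KL-divergence, the chi-squared distance and the total variation distance, and $D(W\|Q|P)\triangleq\sum_xP(x)D(W(\cdot|x)\|Q)$. The $n$-fold product of $P$ is $P^{\times n}$, and $\Phi$ is the standard normal distribution function. The base of $\log$ is $2$. We put $\ip{f}{g}_Q\triangleq\EE_Q[fg]$, with norm $\|\cdot\|_Q$, and omit the subscript when $Q$ is the distribution $Q_0$ defined below.

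\subsection{Organization}
Section~\ref{sec:model} sets up the problem. Section~\ref{sec:main} states and proves the theorems, and Section~\ref{sec:concl} concludes. The appendices prove the four lemmas.

\section{Covert Communication over a Compound Channel}\label{sec:model}

\subsection{System Model}
Let $W_1,W_2$ be memoryless channels from a finite set $\mathcal X$ to a finite set $\mathcal Y$. We make the standing assumptions of \cite[Remark~2 and Section~III]{SYT}:
\begin{itemize}
\item There is an off-symbol $0\in\mathcal X$ with $W_1(\cdot|0)=W_2(\cdot|0)\triangleq Q_0$, and there is at least one other symbol.
\item Every $W_s(\cdot|x)$ is absolutely continuous with respect to $Q_0$. We may therefore take $Q_0>0$ on $\mathcal Y$.
\item If $P_1$ through $W_1$ and $P_2$ through $W_2$ give the same output distribution, then $P_1$ and $P_2$ are deterministic (Case~2 of \cite{SYT}).
\end{itemize}
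A code has $\sM$ messages and $\sK$ keys. The message and the key are independent and uniform. In state $s\in\{1,2\}$, the encoder maps the message and the key to $X^n$, and the decoder estimates the message from $Y^n$ and the key. Both maps are deterministic and may depend on $s$. We write $\PP_s$ for probabilities in state $s$, and $Q_s^n$ for the distribution of $Y^n$.

\subsection{Covertness Criterion}
\begin{definition}
Let $\epsilon,\delta\in(0,1)$. A pair $(L,L_K)\in\mathbb R_+^2$ belongs to $\mathcal L^*_\TV(\epsilon,\delta)$ if, for all large $n$, there are codes with error probability at most $\epsilon$ for every state, key and message, such that $d_\TV(Q_1^n,Q_2^n)\le\delta$ and
\[
\liminf_{n\to\infty}\frac{\log\sM}{\sqrt n}\ge L,\qquad \limsup_{n\to\infty}\frac{\log\sK}{\sqrt n}\le L_K .
\]
The supremum of $L$ over this set is $L^*_\TV(\epsilon,\delta)$, and its limit as $\epsilon\downarrow0$ is $L^*_\TV(0^+,\delta)$.
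\end{definition}

For such codes, the two error probabilities of any test of the state add up to at least $1-\delta$. Throughout,
\[
z_\delta\triangleq2\Phi^{-1}\Big(\frac{1+\delta}2\Big),\qquad\text{so that}\qquad 2\Phi(-z_\delta/2)=1-\delta .
\]

\subsection{Basic Facts}
We use two textbook results.
\begin{itemize}
\item \emph{Central limit theorem} \cite[Prop.~2.27]{vdV}. For each $n$, take $n$ i.i.d.\ variables bounded in absolute value by a constant that tends to zero with $n$. If the mean and variance of their sum tend to $\mu$ and $\sigma^2>0$, the sum converges in distribution to $\mathcal N(\mu,\sigma^2)$.
\item \emph{Shortest vector.} A nonempty closed convex set in a Euclidean space has a shortest vector $g$, and $\ip gv\ge\|g\|^2$ for every $v$ in the set.
\end{itemize}

For $x\ne0$, and for weights $u\colon\mathcal X\setminus\{0\}\to[0,\infty)$, define
\[
h_{s,x}\triangleq\frac{W_s(\cdot|x)}{Q_0}-1,\quad D_{s,x}\triangleq D(W_s(\cdot|x)\|Q_0),\quad h_s(u)\triangleq\sum_{x\neq0}u(x)h_{s,x},\quad D_s(u)\triangleq\sum_{x\ne0}u(x)D_{s,x}.
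\]
Call a function $g$ on $\mathcal Y$ \emph{centered} if $\EE_{Q_0}[g]=0$. Each $h_{s,x}$ is centered, and a centered $g$ has mean $\ip g{h_{s,x}}$ under $W_s(\cdot|x)$. The third standing assumption gives
\begin{equation}\label{eq:sep}
h_1(u_1)=h_2(u_2)\quad\Longrightarrow\quad u_1=u_2=0 .
\end{equation}
Indeed, scale $u_1$ and $u_2$ by a common factor so that each has total mass below one, and put the remaining mass on the symbol $0$. The output distributions $Q_0\cdot(1+h_s(u_s))$ agree, so both inputs are concentrated on $0$.

By \eqref{eq:sep}, every $D_{s,x}$ is positive, and the convex hull of the vectors $h_{1,x}$ and $-h_{2,x}$ does not contain zero. Its shortest vector $g_0$ is centered and satisfies
\begin{equation}\label{eq:g0}
\ip{g_0}{h_{1,x}}>0,\qquad \ip{-g_0}{h_{2,x}}>0,\qquad x\ne0 .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{An Inner Bound to $\mathcal L^*_\TV(\epsilon,\delta)$}
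For distributions $Q_1,Q_2$ on $\mathcal Y$, let $\rho(Q_1,Q_2,Q_0)\triangleq\ip{Q_1/Q_0-1}{Q_2/Q_0-1}$.

\begin{theorem}[{\cite[Theorem~1]{SYT}}]\label{thm:inner}
For $s=1,2$, let $\gamma_s>0$, and let $\bar P_s$ be an input distribution with $\bar P_s(0)=0$ and output $\bar Q_s$ through $W_s$. Suppose that
\[
\Omega\triangleq\gamma_1^2\chi_2(\bar Q_1\|Q_0)+\gamma_2^2\chi_2(\bar Q_2\|Q_0)-2\gamma_1\gamma_2\,\rho(\bar Q_1,\bar Q_2,Q_0)\le z_\delta^2 .
\]
Let $a$ be the smaller and $b$ the larger of the two numbers $\gamma_sD(W_s\|Q_0|\bar P_s)$. Then $\mathcal L^*_\TV(\epsilon,\delta)$ contains every $(L,L_K)\in\mathbb R_+^2$ with $L\le a$ and $L_K\ge b-a$.
\end{theorem}

\begin{IEEEproof}
In each state we build a code whose output imitates that of a sparse i.i.d.\ input. We then compare the two i.i.d.\ outputs.

\step{Preparations} Put $u_s\triangleq\gamma_s\bar P_s$. Then
\begin{equation}\label{eq:dict}
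\gamma_sD(W_s\|Q_0|\bar P_s)=D_s(u_s),\qquad \Omega=\|h_1(u_1)-h_2(u_2)\|^2>0 .
\end{equation}
For large $n$, let $P_{s,n}$ give mass $u_s(x)/\sqrt n$ to each $x\ne0$ and the rest to $0$. Its output distribution is $Q_{s,n}=Q_0\cdot(1+h_s(u_s)/\sqrt n)$.

\step{Codebook Construction} The first lemma is a one-shot statement.

\begin{lemma}[Greedy code]\label{lem:greedy}
Let $W$ be a channel between finite sets, with input $X\sim P$ and output $Y\sim Q$, and put $\ell_x(y)\triangleq W(y|x)/Q(y)$. Suppose that positive integers $\sM,\sK$ and a number $\eta\in(0,\frac12]$ satisfy
\begin{equation}\label{eq:window}
\PP\big(\sM/\eta^2\le\ell_X(Y)\le\eta\sM\sK\big)\ge1-\eta^2 .
\end{equation}
Then there is a code with $\sM$ messages and $\sK$ keys whose error probability is at most $2\eta$ for every key and message, and whose output distribution $\widehat Q$ satisfies $d_\TV(\widehat Q,Q)\le\sqrt{7\eta}$.
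\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:greedy}. \end{IEEEproof}

\step{Behavior of the Sparse Inputs} The second lemma supplies \eqref{eq:window} and evaluates the covertness metric.

\begin{lemma}\label{lem:iid}
(i) If $X^n\sim P_{s,n}^{\times n}$ is sent over $W_s$, then with probability tending to one,
\[
\bigg|\log\frac{W_s^n(Y^n|X^n)}{Q_{s,n}^{\times n}(Y^n)}-\sqrt n\,D_s(u_s)\bigg|\le n^{1/3}.
\]
(ii) $d_\TV(Q_{1,n}^{\times n},Q_{2,n}^{\times n})\to1-2\Phi(-\sqrt\Omega/2)$.
\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:iid}. \end{IEEEproof}

\step{Choice of Parameters} Take
\[
\log\sM=\lfloor a\sqrt n-2n^{1/3}\rfloor,\qquad \log\sK=\lceil(b-a)\sqrt n+4n^{1/3}\rceil .
\]
For fixed $\eta$ and large $n$, we have $\log(\sM/\eta^2)\le a\sqrt n-n^{1/3}$ and $\log(\eta\sM\sK)\ge b\sqrt n+n^{1/3}$. By Lemma~\ref{lem:iid}(i), condition \eqref{eq:window} therefore holds for $W_s^n$ and $P_{s,n}^{\times n}$ in both states. Lemma~\ref{lem:greedy} gives codes with maximum error probability at most $2\eta$, and the triangle inequality gives
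\[
d_\TV(Q_1^n,Q_2^n)\le2\sqrt{7\eta}+1-2\Phi(-\sqrt\Omega/2)+o(1).
\]
If $\Omega<z_\delta^2$, a small enough $\eta$ meets both constraints for all large $n$. If $\Omega=z_\delta^2$, apply this to the weights $(1-1/j)u_s$ and let $j$ tend to infinity sufficiently slowly with $n$.
\end{IEEEproof}

\subsection{An Upper Bound on $L^*_\TV(0^+,\delta)$ and an Optimality Result}
For $\mathcal X=\{0,1\}$, put $\tilde Q_s\triangleq W_s(\cdot|1)$ and $\Delta\triangleq\|(\tilde Q_1-\tilde Q_2)/Q_0\|^2$. By \eqref{eq:sep}, $\Delta>0$.

\begin{theorem}[{\cite[Theorem~2]{SYT}}]\label{thm:upper}
If $\mathcal X=\{0,1\}$ and $\rho(\tilde Q_1,\tilde Q_2,Q_0)\le\min_s\chi_2(\tilde Q_s\|Q_0)$, then
\[
L^*_\TV(0^+,\delta)\le\frac{z_\delta}{\sqrt\Delta}\,\max_{s\in\{1,2\}}D(\tilde Q_s\|Q_0).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~3]{SYT}}]\label{thm:opt}
If in addition $D(\tilde Q_1\|Q_0)=D(\tilde Q_2\|Q_0)\triangleq\mathbb D$, then $L^*_\TV(0^+,\delta)=z_\delta\mathbb D/\sqrt\Delta$.
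\end{theorem}
\begin{IEEEproof}
Combine Theorem~\ref{thm:upper} with Theorem~\ref{thm:inner} for $\gamma_1=\gamma_2=z_\delta/\sqrt\Delta$, for which $\Omega=z_\delta^2$.
\end{IEEEproof}

Theorem~\ref{thm:upper} is an instance of the following bound, which holds for any finite $\mathcal X$.

\begin{proposition}\label{prop:dual}
Let $g\ne0$ be centered, and let $c_1,c_2\ge0$ satisfy
\begin{equation}\label{eq:dual}
\ip g{h_{1,x}}\ge c_1D_{1,x},\qquad \ip{-g}{h_{2,x}}\ge c_2D_{2,x},\qquad x\ne0 .
\end{equation}
Then $(c_1+c_2)L^*_\TV(0^+,\delta)\le z_\delta\|g\|$.
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Take $g=h_{1,1}-h_{2,1}$, so that $\|g\|^2=\Delta$. The two inner products in \eqref{eq:dual} equal $\chi_2(\tilde Q_s\|Q_0)-\rho(\tilde Q_1,\tilde Q_2,Q_0)$ for $s=1,2$. They are nonnegative by hypothesis, and their sum is $\Delta$. Divide them by $\max_sD(\tilde Q_s\|Q_0)$ to obtain $c_1$ and $c_2$, and apply Proposition~\ref{prop:dual}.
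\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:dual}]
Reliability forces the information density to be large, and a large information density shifts the adversary's statistic.

\step{Preparations} We may assume that the inequalities \eqref{eq:dual} are strict. Otherwise, use \eqref{eq:g0} to replace $g$ by $g+\tau g_0$, and let $\tau\downarrow0$ at the end. In state $s$, define
\[
S\triangleq\sum_{i=1}^ng(Y_i),\qquad \imath\triangleq\log\frac{W_s^n(Y^n|X^n)}{Q_0^{\times n}(Y^n)} .
\]

\begin{lemma}\label{lem:vh}
For a code with error probability at most $\epsilon$ and any distribution $Q$ on $\mathcal Y^n$,
\[
\PP_s\big(W_s^n(Y^n|X^n)\le(\sM/n)\,Q(Y^n)\big)\le\epsilon+1/n .
\]
\end{lemma}

\begin{lemma}[Comparison]\label{lem:compare}
Let $g\ne0$ be centered, and let $c\in\mathbb R$ satisfy $\ip g{h_{s,x}}>cD_{s,x}$ for all $x\ne0$. Then for each $t\in\mathbb R$, uniformly over all distributions of $X^n$,
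\[
\PP_s\big(S-c\,\imath\le-t\sqrt n\big)\le\Phi(-t/\|g\|)+o(1).
\]
\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:conv} for both lemmas. \end{IEEEproof}

\step{The Adversary's Test} Fix $0<L<L^*_\TV(0^+,\delta)$ and $\epsilon\in(0,1)$. There are codes meeting both constraints with $\log(\sM/n)\ge L\sqrt n$ for large $n$. By Lemma~\ref{lem:vh} with $Q=Q_0^{\times n}$, in either state we have $\imath>L\sqrt n$ except with probability $\epsilon+1/n$.

Let the adversary declare state $1$ exactly when $S>\frac12(c_1-c_2)L\sqrt n$, and put $t\triangleq\frac12(c_1+c_2)L$. When $\imath>L\sqrt n$, a wrong declaration implies
\[
S-c_1\imath\le-t\sqrt n\quad\text{in state }1,\qquad\qquad -S-c_2\imath\le-t\sqrt n\quad\text{in state }2 .
\]
Lemma~\ref{lem:compare}, applied to $(g,c_1)$ and to $(-g,c_2)$, now yields
\[
1-\delta\le2\Phi(-t/\|g\|)+2\epsilon+o(1).
\]
Letting $n\to\infty$ and then $\epsilon\downarrow0$ gives $(c_1+c_2)L=2t\le z_\delta\|g\|$.
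\end{IEEEproof}

This completes the proof of the three theorems of \cite{SYT}.

\subsection{Tightness of the Inner Bound}

\begin{theorem}\label{thm:tight}
The union of the pairs in Theorem~\ref{thm:inner}, over all permitted $\gamma_s$ and $\bar P_s$, equals $\bigcap_{0<\epsilon<1}\mathcal L^*_\TV(\epsilon,\delta)$.
\end{theorem}

\begin{IEEEproof}
One inclusion is Theorem~\ref{thm:inner}. For the other, let $(L,L_K)$ lie in the intersection. If $L=0$, take small nonzero weights with $D_1(u_1)=D_2(u_2)$. Suppose from now on that $L>0$.

\step{Choice of the Statistic} The set
\[
\mathcal V\triangleq\big\{h_1(u_1)-h_2(u_2)\colon\ \min_sD_s(u_s)\ge L,\ \ |D_1(u_1)-D_2(u_2)|\le L_K\big\}
\]
is a linear image of a nonempty polyhedron, so it is closed and convex. Its shortest vector $g$ is centered, and is nonzero by \eqref{eq:sep}. By \eqref{eq:dict}, it suffices to prove that $\|g\|\le z_\delta$.

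Let $c_1,c_2$ be the largest real numbers satisfying \eqref{eq:dual}. Concentrate each $u_s$ on a symbol that attains equality there, with $D_s(u_s)=t_s$. The inequality $\ip gv\ge\|g\|^2$ on $\mathcal V$ becomes
\begin{equation}\label{eq:lp}
c_1t_1+c_2t_2\ge\|g\|^2\qquad\text{whenever } t_1,t_2\ge L\text{ and }|t_1-t_2|\le L_K .
\end{equation}
In particular, $(c_1+c_2)L\ge\|g\|^2$. If $c_1,c_2\ge0$, Proposition~\ref{prop:dual} finishes the proof. Otherwise we may assume by symmetry that $c_2=-\lambda$ with $0<\lambda<c_1$. By \eqref{eq:lp} with $(t_1,t_2)=(L,L+L_K)$, it is then enough to show that
\begin{equation}\label{eq:goal}
c_1L-\lambda(L+L_K)\le z_\delta\|g\| .
\end{equation}
As before, in proving \eqref{eq:goal} we may assume that \eqref{eq:dual} is strict.

\step{The Adversary's Test} Fix $\epsilon$ and a sequence of codes achieving $(L,L_K)$. The adversary computes
\[
U\triangleq S-\lambda J,\qquad J\triangleq\log\frac{Q_2^n(Y^n)}{Q_0^{\times n}(Y^n)}\in[-\infty,\infty).
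\]
In state $1$, apply Lemma~\ref{lem:vh} with $Q=Q_0^{\times n}$ and with $Q=Q_2^n$. Except with probability $2\epsilon+2/n$, both $\imath$ and $\imath-J$ exceed $\log(\sM/n)$, and then
\[
U=(S-c_1\imath)+(c_1-\lambda)\imath+\lambda(\imath-J)\ge(S-c_1\imath)+c_1\log(\sM/n).
\]
In state $2$, we always have $Q_2^n(Y^n)\ge W_2^n(Y^n|X^n)/(\sM\sK)$, so
\[
U=(S+c_2\imath)+\lambda(\imath-J)\le(S+c_2\imath)+\lambda\log(\sM\sK).
\]
Take any $t$ with $2t$ below the left side of \eqref{eq:goal}. Since $c_1>\lambda$, the constant $c_1\log(\sM/n)$ exceeds $\lambda\log(\sM\sK)$ by at least $2t\sqrt n$ for large $n$. Declare state $1$ when $U$ exceeds the midpoint of these two constants. Lemma~\ref{lem:compare} gives $1-\delta\le2\Phi(-t/\|g\|)+2\epsilon+o(1)$. Hence $2t\le z_\delta\|g\|$, which proves \eqref{eq:goal}.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
The bounds of \cite{SYT} follow from a greedy choice of codewords and a comparison between the adversary's statistic and the information density. The same two steps determine the throughput-key region for vanishing error probability. They are stated here without the convergence rates found in the lemmas of \cite{SYT}, which the theorems do not require. Since Lemma~\ref{lem:greedy} holds for an arbitrary finite channel, it may be useful in other problems that combine a maximum error criterion with a constraint on the receiver's output distribution.

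\appendices

\section{Proof of Lemma~\ref{lem:greedy}}\label{app:greedy}
Restrict the alphabets to the supports of $P$ and $Q$, and put $N\triangleq\sM\sK$. Let $T_x\triangleq\{y\colon\sM/\eta^2\le\ell_x(y)\le\eta N\}$. The lower threshold gives $Q(T_x)\le\eta^2/\sM$.

\step{The Rule} We choose codewords $x_1,\dots,x_N$ in turn. The first $\sM$ belong to the first key, the next $\sM$ to the second key, and so on. At step $j$, let $B_j$ be the union of the sets $T_{x_i}$ over the earlier codewords \emph{with the same key}, so that $Q(B_j)\le\eta^2$. Using \emph{all} earlier codewords, put
\[
F_{j-1}\triangleq\sum_{i<j}f_i,\qquad f_i\triangleq\ell_{x_i}\mathbf 1_{T_{x_i}} .
\]
Call $x$ \emph{acceptable} if $W(T_x\setminus B_j|x)\ge1-2\eta$. Let $x_j$ be an acceptable input that minimizes $\ip{F_{j-1}}{\ell_x}_Q$, and give it the decoding set $T_{x_j}\setminus B_j$.

\step{Reliability} By \eqref{eq:window},
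\[
\EE\big[1-W(T_X\setminus B_j|X)\big]\le\eta^2+Q(B_j)\le2\eta^2 .
\]
By Markov's inequality, $X$ is acceptable with probability at least $1-\eta$, so the rule never stalls. The decoding sets for one key are disjoint, and every codeword has error probability at most $2\eta$.

\step{Output Distribution} Note that $\ip{f_i}1_Q=W(T_{x_i}|x_i)\in[1-2\eta,1]$ and that $\EE[\ell_X(y)]=1$ for all $y$. Since $\ip{F_{j-1}}{\ell_x}_Q$ is nonnegative, and $x_j$ minimizes it over a set of probability at least $1-\eta$,
\[
(1-\eta)\ip{F_{j-1}}{\ell_{x_j}}_Q\le\EE\big[\ip{F_{j-1}}{\ell_X}_Q\big]=\ip{F_{j-1}}1_Q\le j-1 .
\]
As $f_j\le\ell_{x_j}$ and $\eta\le\frac12$, we get $\ip{F_{j-1}}{f_j}_Q\le(1+2\eta)(j-1)$. The upper threshold gives $\|f_j\|_Q^2\le\eta N\ip{f_j}1_Q\le\eta N$. Therefore
\[
\|F_N\|_Q^2=\sum_{j=1}^N\Big(\|f_j\|_Q^2+2\ip{F_{j-1}}{f_j}_Q\Big)\le(1+3\eta)N^2,
\]
and so
\[
\|1-F_N/N\|_Q^2\le1-2(1-2\eta)+(1+3\eta)=7\eta .
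\]
Finally, $\widehat Q/Q=\frac1N\sum_j\ell_{x_j}\ge F_N/N$, whence
\[
d_\TV(\widehat Q,Q)=\EE_Q\big[(1-\widehat Q/Q)^+\big]\le\EE_Q\big|1-F_N/N\big|\le\sqrt{7\eta}.
\]

\section{Proof of Lemma~\ref{lem:iid}}\label{app:iid}
(i) The logarithm is a sum of $n$ i.i.d.\ terms $\log\big(W_s(Y_i|X_i)/Q_{s,n}(Y_i)\big)$. Each term has mean
\[
D_s(u_s)/\sqrt n-D(Q_{s,n}\|Q_0)=D_s(u_s)/\sqrt n+O(1/n),
\]
because $D(Q_{s,n}\|Q_0)\le\chi_2(Q_{s,n}\|Q_0)\log e$. A term is $O(n^{-1/2})$ when $X_i=0$. It is almost surely $O(1)$ when $X_i\ne0$, which happens with probability $O(n^{-1/2})$. Thus the sum has mean $\sqrt nD_s(u_s)+O(1)$ and variance $O(\sqrt n)$, and Chebyshev's inequality gives the claim.

(ii) Put $r\triangleq Q_{2,n}/Q_{1,n}-1=\big(h_2(u_2)-h_1(u_1)\big)/\sqrt n+O(1/n)$. Under $Q_{1,n}$, the function $r$ has mean zero and second moment $(\Omega+o(1))/n$. Since $\ln(1+r)=r-r^2/2+O(n^{-3/2})$, the central limit theorem shows that under $Q_{1,n}^{\times n}$,
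\[
\ln\frac{Q_{2,n}^{\times n}(Y^n)}{Q_{1,n}^{\times n}(Y^n)}=\sum_{i=1}^n\ln\big(1+r(Y_i)\big)
\]
converges in distribution to $\mathcal N(-\Omega/2,\Omega)$. The likelihood-ratio test between the two products therefore errs in state $1$ with probability tending to $\Phi(-\sqrt\Omega/2)$. By symmetry, the same holds in state $2$. These two error probabilities add up to $1-d_\TV(Q_{1,n}^{\times n},Q_{2,n}^{\times n})$.

\section{Proofs of Lemmas~\ref{lem:vh} and~\ref{lem:compare}}\label{app:conv}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:vh}]
Fix the key, and let $A_1,\dots,A_\sM$ be its disjoint decoding sets. The probability that the stated event occurs and the message is decoded correctly is at most $\frac1\sM\sum_m\frac\sM nQ(A_m)\le\frac1n$. A decoding error has probability at most $\epsilon$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:compare}]
Condition on $X^n=x^n$, and let $w$ be the number of nonzero symbols in $x^n$. Put $Y_i'=Y_i$ if $x_i=0$, and otherwise draw $Y_i'$ independently from $Q_0$. Then $Y_1',\dots,Y_n'$ are i.i.d.\ with distribution $Q_0$, and
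\[
S-c\,\imath=\sum_{i=1}^ng(Y_i')+R,\qquad R\triangleq\sum_{i\colon x_i\ne0}\Big(g(Y_i)-g(Y_i')-c\log\frac{W_s(Y_i|x_i)}{Q_0(Y_i)}\Big).
\]
The $w$ terms of $R$ are independent. Their means are $\ip g{h_{s,x_i}}-cD_{s,x_i}\ge\alpha$ and their variances are at most $\beta$, where $\alpha,\beta>0$ depend only on $g$, $c$ and the channel. By Chebyshev's inequality, for every $w$,
\[
\PP_s(R\le-n^{1/4})\le\frac{\beta w}{(\alpha w+n^{1/4})^2}\le\frac{\beta}{\alpha n^{1/4}} .
\]
Consequently,
\[
\PP_s\big(S-c\,\imath\le-t\sqrt n\big)\le\PP\Big(\sum_{i=1}^ng(Y_i')\le-t\sqrt n+n^{1/4}\Big)+\frac\beta{\alpha n^{1/4}} .
\]
The right side does not depend on $x^n$, and it tends to $\Phi(-t/\|g\|)$ by the central limit theorem.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{Bash} B.~A. Bash, D.~Goeckel, and D.~Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~9, 2013.
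\bibitem{Wang} L.~Wang, G.~W. Wornell, and L.~Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.
\bibitem{Bloch} M.~R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016.
\bibitem{SYT} S.~Salehkalaibar, M.~H. Yassaee, and V.~Y.~F. Tan, ``Covert communication over a compound channel,'' arXiv:1906.06675, 2019.
\bibitem{SYTA} S.~Salehkalaibar, M.~H. Yassaee, V.~Y.~F. Tan, and M.~Ahmadipour, ``State masking over a two-state compound channel,'' arXiv:2012.01706, 2020.
\bibitem{TB} M.~Tahmasbi and M.~R. Bloch, ``First- and second-order asymptotics in covert communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~4, 2019.
\bibitem{ZT} Q.~Zhang and V.~Y.~F. Tan, ``Covert communication with mismatched decoders,'' arXiv:2111.05665, 2021.
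\bibitem{ZZL} Q.~Zhang, L.~Zhou, and X.~Li, ``Exact second-order asymptotics for covert communication over DMCs with variational distance constraints,'' arXiv:2609.24675, 2026.
\bibitem{WB} S.-Y. Wang and M.~R. Bloch, ``Covert MIMO communications under variational distance constraint,'' arXiv:2102.11336, 2021.
\bibitem{Feinstein} A.~Feinstein, ``A new basic theorem of information theory,'' \emph{Trans. IRE Prof. Group Inf. Theory}, vol.~4, no.~4, 1954.
\bibitem{Hayashi} M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.
\bibitem{Cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
\bibitem{Jones} L.~K. Jones, ``A simple lemma on greedy approximation in Hilbert space and convergence rates for projection pursuit regression and neural network training,'' \emph{Ann. Statist.}, vol.~20, no.~1, 1992.
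\bibitem{TW} K.~Takahashi and S.~Watanabe, ``Channel resolvability using multiplicative weight update algorithm,'' arXiv:2501.11881, 2025.
\bibitem{vdV} A.~W. van der Vaart, \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem{VH} S.~Verd\'u and T.~S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, 1994.
\bibitem{HN} M.~Hayashi and H.~Nagaoka, ``General formulas for capacity of classical-quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~7, 2003.
\end{thebibliography}

\end{document}
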